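\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bs{\backslash}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bV{\mathbb{V}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\fa{\mathfrak{a}}
\def\fg{\mathfrak{g}}
\def\fu{\mathfrak{u}}
\def\ol{\overline}
\def\olB{\overline{B}}
\def\olphi{\overline{\Phi}}
\def\olwp{\overline{\wp}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Toroidal completion of period mappings]{An elementary construction of the generalized toroidal completion of period mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

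\begin{center}
\textbf{Abstract}
\end{center}

Deng and Tsimerman showed that the Stein factorization of a period map extends to a morphism of compact analytic spaces whose boundary points are, up to a finite ambiguity, nilpotent orbits. We give a simpler proof. It includes the existence of the required subdivisions of the monodromy cones, and it allows any monodromy group. It relies on classical Hodge theory and uses no logarithmic manifolds, o-minimality or reduction theory.

% ---------------------------------------
\section{Introduction}\label{Sec01}
% ---------------------------------------

\subsection{Motivation}

A polarized integral variation of Hodge structure on a smooth quasi-projective variety $B$ has a period map $\Phi:B\to\Gamma\bs D$. Griffiths \cite[Sec.~9]{Gri70a} asked for a completion of $\Phi$ whose boundary points describe how the Hodge structures degenerate. For locally symmetric varieties there are two classical answers. The Baily--Borel compactification \cite{BB66} keeps the graded pieces of the limiting mixed Hodge structure, and the toroidal compactifications \cite{AMRT10} keep a whole nilpotent orbit.

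Deng and Tsimerman \cite{DT25} extended the second answer to all period maps. Their proof draws on three large theories: logarithmic Hodge theory, o-minimal geometry, and the reduction theory of arithmetic groups. We show that none of the three is needed.

\subsection{The main result}

Here is an informal statement. The precise one is Theorem \ref{Thm:Main}, together with Theorem \ref{Thm:CMCX}.

\begin{theorem}[Deng--Tsimerman]\label{Thm:Informal}
The Stein factorization $\Phi':B\to\wp'$ of $\Phi$ extends to a holomorphic map $\olphi:\olB\to\olwp$ from a smooth projective completion of $B$ onto a normal compact completion of $\wp'$. The point $\olphi(x)$ determines the $\Gamma$-class of a limiting nilpotent orbit at $x$, and this class determines $\olphi(x)$ up to finitely many choices.
\end{theorem}

The proof has two independent halves. In the first, we assume that the monodromy cones have been subdivided consistently, so that each $x\in\olB$ has a class of nilpotent orbits $\nu(x)$. We treat $\nu$ only as a map of sets. Near $x$ it factors through an explicit holomorphic map $f_x$ to the product of a toric variety and a manifold. We show that if $\nu$ is constant along a sequence tending to $x$, then $f_x$ is constant along a subsequence. It follows that the fibers of $\nu$ are compact analytic sets and that the $f_x$ glue around each fiber. The ordinary Stein factorization theorem then produces $\olwp$.

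In the second half we construct the subdivisions. This comes down to bounding the orbits of a point under the inclusions between monodromy cones and their inverses. These maps preserve an integer polynomial, the product of the hard Lefschetz determinants, whose logarithm is strictly concave. The bound follows from concavity and integrality.

\subsection{Structure of the paper}

Section \ref{Sec02} states the results and compares the proof with earlier work. Section \ref{Sec03} lists the Hodge theory that we quote. Sections \ref{Sec04} and \ref{Sec05} construct $\olB$ and $\olwp$ from a given system of subdivisions. Sections \ref{Sec06} and \ref{Sec07} show that such a system exists.

% ---------------------------------------
\section{Background and the main results}\label{Sec02}
% ---------------------------------------

\subsection{Overview}

Kato, Nakayama and Usui \cite{KU08,KNU13} enlarge $\Gamma\bs D$ to a logarithmic manifold of nilpotent orbits, to which $\Phi$ extends. Their construction requires a $\Gamma$-invariant weak fan adapted to $\Phi$. Such a weak fan exists when $\dim B\le2$ \cite{DR23}, and its existence in general is open \cite[Sec.~1.1]{Den26}.

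Deng and Tsimerman complete only the Stein factor of $\Phi$. For this it is enough to subdivide the local monodromy cones in a way that agrees on adjacent boundary strata. They call such a system a \emph{combinatorial monodromy complex}, or CMCX. We recall the definitions in Section \ref{Sec04}.

\subsection{Main results}

Let $\bV$ be a polarized integral variation of pure Hodge structure on a smooth connected quasi-projective variety $B$, and let $\Gamma$ be its monodromy group. We do not assume that $\Gamma$ is neat or that local monodromies are unipotent. An \emph{SNC completion} of $B$ is a smooth projective completion whose boundary is a simple normal crossing divisor. Fix one, $\hat B$.

The period map extends to a proper map on the open subset of $\hat B$ where the local monodromy is finite \cite[Sec.~9]{Gri70b}. As usual, the image $\wp$ and the Stein factorization $B\xrightarrow{\Phi'}\wp'\to\wp$ refer to this proper map. If $\Phi$ is already proper, no points are added.

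We prove the following two statements, which are Theorems 2.7 and 2.8 of \cite{DT25}.

\begin{theorem}\label{Thm:CMCX}
The pair $(\bV,\hat B)$ admits a CMCX.
\end{theorem}

\begin{theorem}\label{Thm:Main}
Let $\cT$ be any CMCX for $(\bV,\hat B)$.
\begin{enumerate}
\item There is a logarithmic modification $\olB\to\hat B$ which is an SNC completion of $B$ and is compatible with $\cT$.
\item For every such $\olB$, the map $\Phi'$ extends to a holomorphic surjection $\olphi:\olB\to\olwp$, where $\olwp$ is a normal compact complex space containing $\wp'$ as a dense Zariski open subset. It is the analytification of a morphism of algebraic spaces.
\item For $x\in\olB$ above the stratum $Z_I^*$ of $\hat B$, let $(\tau_x,F_x)$ be the associated nilpotent orbit, with $\tau_x\in\Sigma_\cT(I)$, and let $\nu(x)$ be its $\Gamma$-class. Each fiber of $\nu$ has finitely many connected components, and these components are exactly the fibers of $\olphi$.
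\end{enumerate}
\end{theorem}

\subsection{Related works}

\subsubsection{Comparison with \cite{DT25}}

The original proof quotes four results beyond classical Hodge theory:
\begin{itemize}
\item the structure and moduli theorems for spaces of nilpotent orbits \cite{KU08,KNU13}, to extend $\Phi$ locally;
\item Usui's theorem \cite{Usu06}, to show that the local images are analytic;
\item the definability of mixed period maps \cite{BBKT24}, to show that the limiting fibers are compact;
\item the finiteness theorem of Deng and Robles \cite{DR23}, proved with Siegel sets, to construct a CMCX.
\end{itemize}
Here Lemma \ref{Lem:Chart} and Proposition \ref{Prop:Key} replace the first three, and Proposition \ref{Prop:Finite} replaces the fourth. All three are proved in full. Nilpotent cone closures, their tubular neighborhoods, and hyperintersections are not needed.

We keep several ideas of \cite{DT25}: the notion of a CMCX, the definition of $\olwp$ as a space of connected fibers, the local use of Stein factorization, and the coning at barycenters which ends the construction of a CMCX.

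\subsubsection{Other sources}

The product of a toric variety and a slice is the ambient space of the charts of Kato and Usui \cite[7.3.5]{KU08}. Step 1 of Proposition \ref{Prop:Key} is Griffiths' properness argument \cite[Sec.~9]{Gri70b}, applied on a boundary stratum. Steps 2 and 3 adapt the standard proof that monodromy acts properly on a mixed period domain; compare \cite{BBKT24,GGR25}.

The polynomial of Section \ref{Sec07} is the Hodge norm of the Griffiths line bundle along a split nilpotent orbit, a familiar quantity in \cite{CKS86,GG18}. Liu and Shen \cite{LS26} use the same polynomial and its concavity to prove that $\olwp$ is projective for suitable $\cT$. They take Theorems \ref{Thm:CMCX} and \ref{Thm:Main} as input. The idea of replacing reduction theory by convexity comes from Looijenga's proof of the Siegel property \cite{Loo14}. His argument needs an invariant convex cone, which we do not have here.

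A related construction of Deng and Robles is mentioned in \cite[Remark 1.2]{GGR25}; we have not seen its text.

% ---------------------------------------
\section{Hodge theory background}\label{Sec03}
% ---------------------------------------

\subsection{Basic settings}

Let $(V_\bZ,Q)$ be a fiber of $\bV$, let $l$ be the weight, and let $\check D$ be the compact dual of $D$. The Lie algebra $\fg$ of $\mathrm{Aut}(V_\bR,Q)$ contains the lattice $\fg\cap\End V_\bZ$. The group $\Gamma$ acts on $\fg$ by conjugation and preserves this lattice.

A \emph{cone} is a closed rational polyhedral cone $\sigma\subset\fg$. We write $\sigma^\circ$ for its relative interior and $\sigma_\bR$, $\sigma_\bC$ for its spans. If $\sigma$ contains no line, its \emph{barycenter} $N_\sigma\in\sigma^\circ$ is the sum of the primitive lattice vectors on its edges.

\subsection{Nilpotent orbits}

Let $\sigma$ be generated by commuting nilpotent elements $N_j$, and let $F\in\check D$. We write $[\sigma,F]$ for the $\Gamma$-orbit of the pair $(\sigma,e^{\sigma_\bC}F)$. We call $(\sigma,F)$ a \emph{nilpotent orbit}, and $\sigma$ a \emph{nilpotent cone}, if $N_jF^p\subset F^{p-1}$ for all $j,p$ and $\exp(\sum z_jN_j)F\in D$ when all $\operatorname{Im}z_j$ are large. Faces of nilpotent cones are nilpotent cones.

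Let $W(N)$ be the weight filtration of a nilpotent $N$, centered at $0$. We suppress the shift by $l$ when speaking of mixed Hodge structures on $V$.

\begin{theorem}[{\cite[Thm.~6.16]{Sch73}, \cite[Thm.~3.3]{CK82}}]\label{Thm:CK}
Let $(\sigma,F)$ be a nilpotent orbit and $\sigma'$ a face of $\sigma$.
\begin{enumerate}
\item The filtration $W(N)$ is the same for all $N\in(\sigma')^\circ$. Denote it by $W(\sigma')$.
\item $(W(\sigma),F)$ is a mixed Hodge structure polarized by every $N\in\sigma^\circ$. The elements of $\sigma_\bR$ are morphisms of type $(-1,-1)$.
\item For $N\in\sigma^\circ$, the filtration induced by $W(\sigma)$ on $\Gr_k^{W(\sigma')}V$ is the weight filtration of $N$ on that space, centered at $k$.
\end{enumerate}
\end{theorem}

By (1), applied to the smallest face, $\sigma$ contains no line. Let $\Omega(\sigma)$ be the connected component containing $\sigma^\circ$ of the open set $\{N\in\sigma_\bR:W(N)=W(\sigma)\}$. It contains every $N\in\sigma$ with $W(N)=W(\sigma)$.

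\begin{lemma}\label{Lem:MHS}
Let $(\sigma,F)$ be a nilpotent orbit. Put $W=W(\sigma)$ and $\fu=W_{-1}\End V$.
\begin{enumerate}
\item Every $N\in\Omega(\sigma)$ polarizes $(W,F)$.
\item If $F_n\to F$ in $\check D$ and each $(W,F_n)$ is a mixed Hodge structure, then $\Gr^WF_n\to\Gr^WF$.
\item For every $m\ge1$, the images of $\fu_\bR$, $i\sigma_\bR$ and $F^0\fu_\bC$ in $\fu_\bC/W_{-m}$ are independent real subspaces.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Hodge--Riemann forms on the primitive subspaces vary continuously and stay nondegenerate on $\Omega(\sigma)$. So they stay positive.

(2) For large $n$ we have $\dim(F_n^p\cap W_k)\le\dim(F^p\cap W_k)$. Sum over a fixed large range of $p$. By Hodge symmetry the sum on each side depends only on $W$, so all the inequalities are equalities. Hence $F_n^p\cap W_k\to F^p\cap W_k$.

(3) The mixed Hodge structure $\fu/W_{-m}$ has negative weights, and the image $\mathfrak s$ of $\sigma_\bR$ is a substructure of type $(-1,-1)$. Suppose $u+iv\in F^0$ with $u$ real and $v\in\mathfrak s$. In negative weights $F^0$ has no nonzero real element. Applying this to the quotient by $\mathfrak s$ gives $u\in\mathfrak s$. Then $u+iv\in F^0\mathfrak s_\bC=0$.
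\end{proof}

Through the Lefschetz decomposition, a polarizing element $N$ gives a polarization of each $\Gr^W_kV$. This depends only on $N$ and $Q$. With $\Gr^WF$ it defines a Hodge metric on $\Gr^WV$.

\subsection{Local lifts}

Let $\olB$ be an SNC completion. Choose a polydisc $U$ centered at $x\in\olB$, with coordinates $(t,w)$ in which the boundary is $t_1\cdots t_k=0$. Write $t_j=e^{2\pi iz_j}$. A \emph{local lift} is a branch $\tilde\Phi(z,w)\in D$ of the period map, and it is unique up to $\Gamma$. Let $T_j$ be the monodromy around $t_j=0$.

\begin{theorem}[{\cite[Lemma 4.5, Thm.~4.12]{Sch73}}]\label{Thm:Schmid}
There is $r\ge1$ such that all $T_j^r$ are unipotent. For any such $r$, put $N_j=\frac1r\log T_j^r$. Then $\psi=\exp(-\sum z_jN_j)\tilde\Phi$ extends across the boundary as a holomorphic $\check D$-valued function of $(t^{1/r},w)$. The cone $\sigma_x=\langle N_1,\dots,N_k\rangle$ and the filtration $F_x=\psi(x)$ form a nilpotent orbit.
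\end{theorem}

Suppose $r=1$. For $K\subset\{1,\dots,k\}$, let $U_K\subset U$ be the set where $t_j=0$ exactly for $j\in K$. At $y\in U_K$ the same lift gives
\begin{equation}\label{Eqn:Nearby}
\sigma_y=\langle N_j:j\in K\rangle,\qquad F_y=\exp\Big(\sum_{j\notin K}z_j(y)N_j\Big)\psi(y).
\end{equation}
The filtrations $\Gr^{W(\sigma_y)}F_y$ form a variation of Hodge structure on $U_K$ with monodromies $e^{N_j}$, $j\notin K$. Indeed, they vary holomorphically by Lemma \ref{Lem:MHS}(2), and transversality persists as the $t_j$ with $j\in K$ tend to $0$.

\begin{lemma}\label{Lem:Pullback}
Let $\pi:\olB_1\to\olB$ be a morphism of SNC completions extending a finite \'etale map $B_1\to B$, and let $\pi(x_1)=x$. For corresponding lifts, $\sigma_{x_1}^\circ\subset\sigma_x^\circ$ and $F_{x_1}\in e^{\sigma_{x,\bC}}F_x$.
\end{lemma}

\begin{proof}
Write $t_j\circ\pi=u_j\prod_h(t'_h)^{m_{hj}}$, where $u_j$ is a unit and $\sum_hm_{hj}>0$. The logarithms at $x_1$ are $N'_h=\sum_jm_{hj}N_j$, and $F_{x_1}=\exp\big(\sum_j\frac{\log u_j(x_1)}{2\pi i}N_j\big)F_x$.
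\end{proof}

\subsection{Curvature}

We use three standard consequences of Griffiths' curvature formulas.

\begin{theorem}[{\cite[Secs.~5, 7]{Gri70b}, \cite[Secs.~3, 7]{Sch73}}]\label{Thm:Curv}
Consider a polarized real variation of Hodge structure. For a tangent vector $X$, let $\theta_X\in\Gr_F^{-1}\End V$ be the derivative of the period map. Norms are Hodge norms.
\begin{enumerate}
\item A local holomorphic generator $\omega$ of $\bigotimes_p\det F^p$ satisfies
\[
-\partial_X\bar\partial_X\log|\omega|^2=|\theta_X|^2.
\]
\item If a holomorphic section $s$ of $\Gr_F^{-1}\End V$ commutes with every $\theta_X$, then $\log|s|$ is plurisubharmonic.
\item If the base is the upper half plane, the period map is Lipschitz for the Poincar\'e metric and the invariant metric on the period domain.
\end{enumerate}
\end{theorem}

% ---------------------------------------
\section{Monodromy complexes and compatible completions}\label{Sec04}
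% ---------------------------------------

\subsection{Definitions}

Let $Z_i$ be the boundary components of $\hat B$. We let $I$ index the connected open strata $Z_I^*$, including $B$, and write $i\in I$ if $Z_I^*\subset Z_i$. Along $Z_I^*$ the tuple $(N_i)_{i\in I}$ is constant up to simultaneous conjugation by $\Gamma$. Choose a representative and let $\sigma_I$ be the cone it generates. For $b\in Z_I^*$ and any local lift, we identify $\sigma_b$ with $\sigma_I$ by matching the generators.

If $Z_I^*$ lies in the closure of $Z_{I'}^*$, matching the generators gives the \emph{adjacency map} $\sigma_{I'}\hookrightarrow\sigma_I$. It is induced by an element of $\Gamma$. Its image need not be a face, since the $N_i$ may be linearly dependent.

\begin{definition}[{\cite[Sec.~4]{DT25}}]
A \emph{CMCX} $\cT$ consists of a finite rational fan $\Sigma_\cT(I)$ with support $\sigma_I$ for each $I$, such that each adjacency map carries $\Sigma_\cT(I')$ onto a subfan of $\Sigma_\cT(I)$.

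Let $\olB\to\hat B$ be a logarithmic (that is, toroidal) modification which is an SNC completion. It is \emph{compatible} with $\cT$ if for each $x\in\olB$ above $Z_I^*$ there is a cone $\tau_x\in\Sigma_\cT(I)$, necessarily unique, such that
\begin{itemize}
\item[(C1)] $\sigma_x^\circ\subset\tau_x^\circ$, and $(\tau_x,F_x)$ is a nilpotent orbit.
\end{itemize}
We then put $\nu(x)=[\tau_x,F_x]$. This does not depend on the coordinates or the lift.
\end{definition}

Two further properties follow.
\begin{itemize}
\item[(C2)] For $y$ near $x$ and the same lift, $\tau_y$ is a face of $\tau_x$.
\item[(C3)] $\{N\in\tau_{x,\bR}:e^N\in\Gamma\}$ is a lattice of full rank in $\tau_{x,\bR}$.
\end{itemize}
For (C2), both cones belong to $\Sigma_\cT(I)$, and $\sigma_y^\circ\subset\tau_y^\circ\cap\tau_x$. For (C3), the corresponding statement holds for $\sigma_I$, and $\tau_x$ is a rational subcone.

\subsection{Proof of Theorem \ref{Thm:Main}(1)}

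Choose finitely many rational linear forms $\ell$ on $\fg$ such that each $\tau^\circ$, for $\tau$ in any $\Sigma_\cT(I)$, is defined by conditions on their signs $+,0,-$. Scale them to be integral on the generators $N_i$ of every $\sigma_I$. For each $I$ and $\ell$, write $\sum_{i\in I}\ell(N_i)Z_i=E^+-E^-$ with $E^\pm$ effective boundary divisors.

A monomial ideal can be made locally principal by repeatedly blowing up intersections of two boundary components \cite{Gow05}. Let $\olB$ be obtained by doing this for all the ideals $\cO(-E^+)+\cO(-E^-)$. It is an SNC completion.

Let $x\in\olB$ lie above $b\in Z_I^*$. Near $x$, the pullback of $E^+-E^-$ or its negative is effective. Its multiplicities are the values of $\ell$ on the generators of $\sigma_x$. So each $\ell$ has constant sign on $\sigma_x^\circ$, and $\sigma_x^\circ\subset\tau_x^\circ$ for some $\tau_x\in\Sigma_\cT(I)$.

By Lemma \ref{Lem:Pullback}, $\tau_x^\circ\subset\sigma_b^\circ$ and $(\sigma_b,F_x)$ is a nilpotent orbit. A combination of the generators of $\tau_x$ with all coefficients large is then a combination of the generators of $\sigma_b$ with all coefficients large. Hence $(\tau_x,F_x)$ is a nilpotent orbit. \qed

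% ---------------------------------------
\section{Toric charts and the analytic structure}\label{Sec05}
% ---------------------------------------

Fix a compatible $\olB$. Let $\olwp$ be the set of connected components of the fibers of $\nu$, with the quotient topology, and let $\olphi:\olB\to\olwp$ be the quotient map.

\begin{theorem}\label{Thm:Quotient}
Each fiber of $\nu$ has finitely many connected components, and $(\olwp,\olphi_*\cO_{\olB})$ is a normal compact Hausdorff complex space.
\end{theorem}

The proof uses only that the cones $\tau_x$ depend equivariantly on the lift and satisfy (C1)--(C3). Until Section \ref{Sec:General} we assume that $\Gamma$ is neat. Thus an element of $\Gamma$ whose eigenvalues are roots of unity is unipotent, and $r=1$ in Theorem \ref{Thm:Schmid}.

\subsection{The charts}

Fix a nilpotent orbit $(\tau,F)$ whose class is a value of $\nu$. Put
\[
A=\nu^{-1}[\tau,F],\qquad W=W(\tau),\qquad L=\{N\in\tau_\bR:e^N\in\Gamma\},
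\]
and let $\fu=W_{-1}\End V$.

\begin{lemma}\label{Lem:Stab}
The stabilizer of $(\tau,e^{\tau_\bC}F)$ in $\Gamma$ is $e^L$.
\end{lemma}

\begin{proof}
Suppose $\gamma\tau=\tau$ and $\gamma F=e^aF$ with $a\in\tau_\bC$. Then $\gamma$ permutes the primitive edge vectors of $\tau$, so it has finite order on $\tau_\bR$ and fixes $N_\tau$. It therefore preserves a lattice and a Hodge metric on $\Gr^WV$, and has finite order there too. By neatness $\gamma$ is unipotent, so both actions are trivial. Now $\log\gamma\in\fu_\bR$ and $\log\gamma-a=\log(e^{-a}\gamma)\in F^0\fu_\bC$. Lemma \ref{Lem:MHS}(3), with $m$ large, gives $\log\gamma=a\in\tau_\bR$.
\end{proof}

Let $T$ be the affine toric variety of $(\tau,L)$. Its coordinate ring is spanned by the functions $e^{2\pi i\chi}$ on $\tau_\bC/L$, where $\chi\in\mathrm{Hom}(L,\bZ)$ is nonnegative on $\tau$. Its points are the pairs $(\tau',a)$, where $\tau'$ is a face of $\tau$ and $a\in\tau_\bC/(\tau'_\bC+L)$.

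By Lemma \ref{Lem:MHS}(3), the stabilizer of $F$ in $e^{\tau_\bC}$ is trivial. Choose a small submanifold $S\subset\check D$ through $F$, complementary to the orbit. Then
\begin{equation}\label{Eqn:Slice}
\tau_\bC\times S\to\check D,\qquad(a,s)\mapsto e^as,
\end{equation}
is a local biholomorphism. Define a map of sets on $T\times S$ by
\[
\mu(\tau',a,s)=[\tau',e^as].
\]
The group $\Gamma$ and the fibers of \eqref{Eqn:Slice} are countable, so the fibers of $\mu$ are countable.

Let $x\in A$. Choose a lift for which $\tau_x=\tau$ and $F_x\in e^{\tau_\bC}F$. Near $x$ we can write $\psi=e^as$ for unique holomorphic maps $a$ to $\tau_\bC$ and $s$ to $S$ with $s(x)=F$. Using \eqref{Eqn:Nearby} and (C2), define
\begin{equation}\label{Eqn:Chart}
f_x(y)=\Big(\tau_y,\ a(y)+\sum_{j\notin K}z_j(y)N_j,\ s(y)\Big)\in T\times S\qquad(y\in U_K).
\end{equation}
Then $\mu\circ f_x=\nu$ near $x$, and $f_x(x)=o:=(\tau,0,F)$.

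\begin{lemma}\label{Lem:Chart}
The map $f_x$ is holomorphic. Its germ at $x$ does not depend on the coordinates or the lift.
\end{lemma}

\begin{proof}
A form $\chi\ge0$ on $\tau$ vanishes on $\tau_y$ exactly when it vanishes on $\sigma_y$, by (C1). So the pullback of $e^{2\pi i\chi}$ is the holomorphic function $e^{2\pi i\chi(a)}\prod_jt_j^{\chi(N_j)}$.

A change of coordinates adds a holomorphic $\tau_\bC$-valued function to $\sum z_jN_j$ and subtracts the same function from $a$. By Lemma \ref{Lem:Stab}, a change of lift adds an element of $L$ to $a$. Neither affects $f_x$.
\end{proof}

\subsection{The limiting fibers}

\begin{prop}\label{Prop:Key}
Suppose that $y_n\to x$ and that $\nu(y_n)$ is independent of $n$. Then $f_x(y_n)=f_x(x)$ for infinitely many $n$.
\end{prop}

\begin{proof}
We pass to subsequences freely. By continuity it suffices to make $f_x(y_n)$ constant. We may assume that all $y_n$ lie in one $U_K$, so that $f_x(y_n)=(\tau',a_n,s_n)$ with $\tau'$ fixed and $s_n\to F$. By hypothesis there are $F'\in\check D$ and $\gamma_n\in\Gamma$ with $\gamma_n\tau'=\tau'$ and $\gamma_nF'\in e^{\tau'_\bC}F_{y_n}$. We can choose the representatives $a_n\in\tau_\bC$ so that
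\begin{equation}\label{Eqn:Orbit}
e^{a_n}s_n=\gamma_nF'.
\end{equation}
Each $\gamma_n$ fixes $N'=N_{\tau'}$. Put $W'=W(\tau')$.

\medskip
\noindent\textit{Step 1: $W'=W$.} Consider the variation $\Gr^{W'}F_y$ on $U_K$, polarized by $N'$. Its value at $y_n$ is $\gamma_n\varphi$, where $\varphi=\Gr^{W'}F'$. Let $j\notin K$. Since $\operatorname{Im}z_j(y_n)\to\infty$, Theorem \ref{Thm:Curv}(3) shows that the distance from $\varphi$ to $\gamma_n^{-1}e^{N_j}\gamma_n\varphi$ tends to $0$. Integral isometries act properly discontinuously on a period domain. So for large $n$ the element $\gamma_n^{-1}e^{N_j}\gamma_n$ fixes $\varphi$ and has finite order on $\Gr^{W'}V$. It is unipotent, so $N_j$ acts as zero on each $\Gr_k^{W'}V$.

The same holds for $j\in K$, because then $N_j\in\tau'$. Theorem \ref{Thm:CK}(3), applied to $\sum_jN_j\in\tau^\circ$, gives $W=W'$.

\medskip
\noindent\textit{Step 2: we may assume $\gamma_n\in1+\fu_\bR$.} The element $e^{a_n}$ acts trivially on $\Gr^WV$, so $\Gr^Ws_n=\gamma_n\varphi$. By Lemma \ref{Lem:MHS}(1) and (2), these points converge to $\Gr^WF$ in the period domain defined by $N'$. By proper discontinuity we may assume that all $\gamma_n$ act in the same way on $\Gr^WV$. Replace $F'$ by $\gamma_1F'$ and $\gamma_n$ by $\gamma_n\gamma_1^{-1}$. Then $\gamma_n\in1+\fu_\bR$, and $s_n$, $F'$, $F$ induce the same filtration on $\Gr^WV$.

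Multiplying \eqref{Eqn:Orbit} by elements of $e^L$, we may also assume that $\operatorname{Re}a_n$ is bounded.

\medskip
\noindent\textit{Step 3: $\gamma_n$ and $a_n$ are bounded.} The filtrations of $V_\bC$ inducing a given filtration on $\Gr^WV$ form one orbit of the algebraic group $1+\fu_\bC$. So $F'=hF$ and $s_n=h_nF$, with $h,h_n\in1+\fu_\bC$ and $h_n\to1$. Equation \eqref{Eqn:Orbit} becomes
\[
\gamma_nh=e^{a_n}h_nk_n,\qquad k_n\in1+F^0\fu_\bC.
\]
We show by induction on $m$ that $\gamma_n-1$, $a_n$ and $k_n-1$ are bounded modulo $W_{-m}$. This is trivial for $m=1$. Modulo $W_{-m-1}$, a product of two or more elements of $\fu_\bC$ depends only on their classes modulo $W_{-m}$. Expanding the equation, the case $m$ therefore shows that
\[
(\gamma_n-1)-i\operatorname{Im}a_n-(k_n-1)
\]
is bounded modulo $W_{-m-1}$. By Lemma \ref{Lem:MHS}(3), so is each of its three terms.

\medskip
Since $\Gamma$ is discrete, we may now assume that $\gamma_n$ is constant and that $a_n$ converges. Then $(a_n,s_n)$ is a convergent sequence in one fiber of the local biholomorphism \eqref{Eqn:Slice}. It is therefore eventually constant.
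\end{proof}

\subsection{Proof of Theorem \ref{Thm:Quotient} for neat monodromy}

Proposition \ref{Prop:Key} applies at every point of $\olB$. Since $\nu=\mu\circ f_x$, it shows that the fibers of $\nu$ are closed, and that $A=f_x^{-1}(o)$ near each $x\in A$. So every fiber of $\nu$ is a compact analytic set. In particular, it is locally connected and has finitely many connected components.

If $y\in A$ is close to $x\in A$, then $f_x(y)=o$, that is, $\tau_y=\tau$ and $s(y)=F$. We may then use the same lift and the same $s$ to define $f_y$. By Lemma \ref{Lem:Chart}, $f_y$ is the germ of $f_x$ at $y$. As $A$ is compact, these germs come from one holomorphic map $f$ from a neighborhood of $A$ to $T\times S$. After shrinking the neighborhood we have $\mu\circ f=\nu$, and so $f^{-1}(o)=A$.

Choose a relatively compact open neighborhood $U'$ of $A$ in the domain of $f$, and put
\[
Y=(T\times S)\setminus f(\partial U'),\qquad U_A=U'\cap f^{-1}(Y).
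\]
Then $A\subset U_A$, and $f:U_A\to Y$ is proper.

Let $C$ be a connected component of a fiber of this proper map. It lies in a fiber $A'$ of $\nu$. The fibers of $\mu$ are countable, so $f$ is constant on each connected component of $A'\cap U_A$. Hence $C$ is such a component, and it is open in $A'$. Being also compact, $C$ is a connected component of $A'$.

Thus $U_A$ is a union of fibers of $\olphi$, and these are the connected components of the fibers of $f|_{U_A}$. For a proper holomorphic map from a manifold, the space of such components, with the quotient topology and the direct image of $\cO$, is a normal Hausdorff complex space. This is the Stein factorization theorem \cite[Sec.~10.6]{GR84}. So $\olwp$ is covered by the open normal complex spaces $\olphi(U_A)$.

Two points of $\olwp$ with the same value of $\nu$ lie in one of these Hausdorff open sets. For distinct fibers $A$ and $A'$, we can choose $U_A$ and $U_{A'}$ disjoint. So $\olwp$ is Hausdorff, and it is compact because $\olB$ is. \qed

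\subsection{Proof of Theorem \ref{Thm:Quotient} in general}\label{Sec:General}

Choose a neat normal subgroup $\Gamma_1\subset\Gamma$ of finite index. Let $B_1\to B$ be the corresponding Galois cover, with group $G=\Gamma/\Gamma_1$, and let $\tilde B$ be the normalization of $\olB$ in $B_1$. Choose a $G$-equivariant resolution $\olB_1\to\tilde B$ which is an SNC completion of $B_1$. Give each point of $\olB_1$ the cone $\tau_x$ of its image $x\in\olB$.

By Lemma \ref{Lem:Pullback}, (C1)--(C3) hold on $\olB_1$. The resulting map $\nu_1$ to $\Gamma_1$-classes is $G$-equivariant, and modulo $G$ it is the pullback of $\nu$. The neat case gives an equivariant quotient $\olB_1\to\olwp_1$. The space $\olwp_1/G$ is a normal compact Hausdorff complex space.

On a fiber of $\olB_1\to\tilde B$, the map $\nu_1$ takes finitely many values. That fiber is connected and $\nu_1$ has closed fibers, so $\nu_1$ is constant on it. Hence $\olB_1\to\olwp_1/G$ descends to $\tilde B/G=\olB$, holomorphically by normality.

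The fibers of $\olB\to\olwp_1/G$ are images of fibers of $\olB_1\to\olwp_1$. They are therefore compact and connected, and each fiber of $\nu$ is a disjoint union of finitely many of them. So $\olwp=\olwp_1/G$. Its structure sheaf is $\olphi_*\cO_{\olB}$, since it is normal and $\olphi$ is a proper surjection with connected fibers. \qed

\subsection{Proof of Theorem \ref{Thm:Main}(2) and (3)}

Part (3) follows from Theorem \ref{Thm:Quotient}. For (2), let $B^0=\{x\in\olB:\tau_x=0\}$. This Zariski open set is a union of fibers of $\nu$, so $\olphi(B^0)$ is Zariski open and dense in $\olwp$.

By Lemma \ref{Lem:Pullback}, $B^0$ is the preimage of the locus of finite local monodromy in $\hat B$, and $\nu|_{B^0}$ is the pullback of the proper extension of $\Phi$. A proper modification does not change the Stein factor. Hence $\olphi(B^0)=\wp'$ as ringed spaces, and $\olphi|_B=\Phi'$.

Finally, $\olwp$ is Moishezon because it is the image of a projective variety. Analytification is an equivalence from proper complex algebraic spaces to compact Moishezon spaces \cite[Thm.~7.3]{Art70}. So $\olwp$ and $\olphi$ are algebraic. \qed

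% ---------------------------------------
\section{On the existence of monodromy complexes}\label{Sec06}
% ---------------------------------------

\subsection{Words and orbits}

A \emph{move} is an adjacency map, or the inverse of one, defined on its image. A \emph{word} is a composite of moves; the identity of each $\sigma_I$ is a word of length $0$. A word $g$ maps a subcone of some $\sigma_I$ into some $\sigma_J$, and it is induced there by an element $\gamma_g\in\Gamma$. The \emph{orbit} of $v\in\bigsqcup_I\sigma_I$ is the set of its images under the words defined at $v$.

\begin{theorem}\label{Thm:Orbits}
There is an integer $m$ such that every orbit has at most $m$ points.
\end{theorem}

We prove this in Section \ref{Sec07}. First we deduce Theorem \ref{Thm:CMCX} from it.

\subsection{Proof of Theorem \ref{Thm:CMCX}}

The signs of finitely many rational linear forms divide $\fg$ into relatively open \emph{cells}. Choose the forms so that each $\sigma_I$ and the domain of each move is a union of cells. Let $c(v)$ be the cell containing $v$.

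For $v,v'\in\sigma_I$, write $v\approx v'$ if $c(gv)=c(gv')$ for every word $g$ defined at both points. In that case the same words are defined at $v$ and $v'$, by induction on length. So $\approx$ is an equivalence relation, and moves carry classes onto classes.

If $v\not\approx v'$, a shortest word which separates them passes through distinct pairs of points. By Theorem \ref{Thm:Orbits} it has length less than $m^2$. The class of $v$ is therefore
\[
C=\bigcap_g\gamma_g^{-1}c(gv),
\]
where $g$ runs over the words of length less than $m^2$ defined at $v$. So there are finitely many classes, and $C$ is the relative interior of the cone $\ol C=\bigcap_g\gamma_g^{-1}\ol{c(gv)}$.

This cone is a union of classes. Indeed, let $u\in\ol C$ and $u'\approx u$. Each $g$ above is defined at $u$, since its domain is closed. Hence it is defined at $u'$, and $gu'\in c(gu)\subset\ol{c(gv)}$.

Let $\Sigma_\cT(I)$ be the barycentric subdivision of this decomposition of $\sigma_I$. Its cones are $\langle N_{\ol C_1},\dots,N_{\ol C_k}\rangle$, for all chains of nonzero classes with $C_j\subset\ol C_{j+1}\setminus C_{j+1}$. They form a fan with support $\sigma_I$, by induction on dimension: the boundary of $\ol C$ is a union of classes of smaller dimension, and $\ol C$ is obtained by joining this boundary to $N_{\ol C}$. Adjacency maps preserve classes and the lattice, hence barycenters. So they carry fans onto subfans. \qed

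% ---------------------------------------
\section{On the finiteness of orbits}\label{Sec07}
% ---------------------------------------

\subsection{The Lefschetz determinant}

Let $(\sigma,F)$ be a nilpotent orbit. Put $W=W(\sigma)$, $\Omega=\Omega(\sigma)$ and $H_k=\Gr^W_kV$. For $N\in W_{-2}\End V$, use integral bases to define
\[
P(N)=\prod_{k>0}\det(N^k:H_k\to H_{-k})^{2k}.
\]
This is a homogeneous polynomial with integer coefficients. It is invariant under the stabilizer of $W$ in $\Gamma$, and it does not involve $F$. The set $\Omega$ is a connected component of $\{N\in\sigma_\bR:P(N)>0\}$. For $N\in\Omega$ and $X\in\sigma_\bR$, put
\[
\|X\|_N^2=-\partial_X^2\log P(N).
\]

\begin{lemma}\label{Lem:Metric}
The quadratic form $\|\cdot\|_N^2$ is positive definite. As $N$ moves out along any half-line contained in $\Omega$, the value $P(N)$ is nondecreasing, and $\|X\|_N$ is nonincreasing for each fixed $X$.
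\end{lemma}

\begin{proof}
Give $H=\bigoplus H_k=\bigoplus H^{r,s}$ the form and the filtration induced by $Q$ and $F$; here $r+s=l+k$. This mixed Hodge structure is split over $\bR$, and each $N\in\Omega$ polarizes it. For such a structure $e^{iN}F$ is a polarized pure Hodge structure, by the representation theory of $\mathfrak{sl}_2$ \cite[Lemma 3.12]{CKS86}. So $z\mapsto e^zF$ is a polarized variation on the tube $\sigma_\bR+i\Omega$.

Let $\omega$ generate $\bigotimes_p\det F^p$, and let $N=\operatorname{Im}z$. Since $Q(e^zu,\ol{e^zv})=Q(e^{2iN}u,\bar v)$, the norm $|e^z\omega|^2$ is a constant times the absolute value of
\[
R(N)=\prod_p\det\big(e^{2iN}:F^p\to H_\bC/\ol{F^{l-p+1}}\big).
\]
View $R$ and $P$ as polynomials on the space of all endomorphisms of $H_\bC$ of type $(-1,-1)$. Conjugation by $h\in\prod\mathrm{GL}(H^{r,s})$ multiplies $R$ by $\prod\det(h|H^{r,s})^{l-s-r}$, and it multiplies $P$ by the square of this factor. By the Lefschetz decomposition, $\{P\ne0\}$ is a single dense orbit. Hence $R^2$ is a constant multiple of $P$, and so is $|e^z\omega|^4$.

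By Theorem \ref{Thm:Curv}(1), $\|X\|_N^2$ is a positive constant times $|\theta_X|^2$. Here $\theta_X$ is the class of $X$ itself in $\Gr^{-1}_{e^zF}\End H$. It is nonzero for $X\neq0$, because $X$ commutes with $e^z$ and has type $(-1,-1)$. This proves positivity.

The $\theta_X$ commute with each other, so $\log|\theta_X|$ is plurisubharmonic by Theorem \ref{Thm:Curv}(2). It depends only on $N$, so it is locally convex in $N$. On a half-line in $\Omega$, the function $\|X\|^2_N$ is thus rational and log-convex. If it increased anywhere, it would grow exponentially, which is impossible. Likewise $P$ is a positive log-concave polynomial there. If it decreased anywhere, it would tend to $0$, which is also impossible.
\end{proof}

\subsection{A finiteness property}

\begin{prop}\label{Prop:Finite}
Let $\sigma$ be a nilpotent cone and $\fa\subset\sigma_\bR$ a rational subspace. Let $M\in\fa\cap\sigma$ be a lattice point, possibly $0$, and let $N\in\fa\cap\sigma^\circ$ be a real point. Only finitely many linear maps $g:\fa\to\sigma_\bR$ induced by elements of $\Gamma$ satisfy
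\[
gM=M,\qquad gN\in\sigma^\circ+\bR M.
\]
\end{prop}

\begin{proof}
For large $t$, both $N+tM$ and its image under $g$ lie in $\sigma^\circ$. So an element of $\Gamma$ inducing $g$ preserves $W$, and $P\circ g=P$ on $\fa$. It follows that $g$ maps the connected set $\rho=\fa\cap\sigma^\circ$ into $\Omega$, and that $\|gX\|_{gN}=\|X\|_N$ for $X\in\fa$.

It suffices to bound $gN$ independently of $g$. Indeed, $gN$ then stays in a compact part of the closed set $\Omega\cap\{P=P(N)\}$, where the norms are uniformly positive definite. So the maps $g$ are bounded, and they send lattice points to lattice points.

Let $P_0(X)t^d$ be the leading term in $t$ of $P(X+tM)$, for $X\in\sigma_\bR$. The polynomial $P_0$ is homogeneous, has integer coefficients, and is invariant under translation by $\bR M$. Where $P_0>0$, we have an expansion for large $t$,
\begin{equation}\label{Eqn:Expand}
\log P(X+tM)=d\log t+\log P_0(X)+\frac{\alpha(X)}t+\frac{\beta(X)}{t^2}+\cdots.
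\end{equation}
It may be differentiated in $X$. The coefficients $\alpha,\beta$ are polynomials divided by powers of $P_0$. Both $P_0$ and $\beta$ are preserved by $g$.

We use the following remark three times. Let $\phi\ge0$ be a homogeneous function on an open convex cone. Suppose that $\phi$ is monotone, in one fixed sense, under adding elements of the cone. Then $\phi$ is either zero or everywhere positive, since any two points are comparable after scaling. By Lemma \ref{Lem:Metric}, $P_0$ is nondecreasing on $\sigma^\circ$, so it is positive there.

Choose lattice vectors $N_j$ generating $\sigma$, and write $\partial_j=\partial_{N_j}$. Put
\[
J=\{j:\partial_jP_0\not\equiv0\},\qquad E=\mathrm{span}_\bR\{N_j:j\notin J\}.
\]
Thus $P_0$ is invariant under translation by $E$. We have $M\in E$, because $\partial_MP_0=0$ and every $\partial_jP_0$ is nonnegative on $\sigma^\circ$. For each $g$, choose $t$ and numbers $y_j>0$ with $X_g:=gN+tM=\sum y_jN_j$. Then
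\[
gN=Y+Z,\qquad Y=\sum_{j\in J}y_jN_j,\qquad Z\in E.
\]

\noindent\textit{Step 1: $Y$ is bounded.} Fix $j\in J$ and put
\[
q(X)=-\partial_j^2\log P_0(X)=\lim_{t\to\infty}\|N_j\|^2_{X+tM}.
\]
By Lemma \ref{Lem:Metric}, $q$ is nonnegative and nonincreasing on $\sigma^\circ$, and so is $q\circ g$ on $\rho$. The logarithm of a nonconstant polynomial in one variable is not affine, so $q\not\equiv0$. By the remark, $q>0$ on $\sigma^\circ$. In particular $q(gN)=q(X_g)>0$, and the remark gives $q\circ g>0$ on $\rho$.

Fix a lattice point $N'\in N+\rho$, independent of $g$. The polynomial $P_0^2q$ has integer coefficients, and $P_0(gN')=P_0(N')$. Hence
\[
q(X_g)=q(gN)\ge q(gN')\ge P_0(N')^{-2}.
\]
Now integrate $q$ from $X'=X_g-\frac12y_jN_j$ to $X_g$. Since $q$ is nonincreasing and $\partial_j\log P_0\ge0$, we get the first inequality in
\[
\tfrac12y_j\,q(X_g)\le\partial_j\log P_0(X')\le\frac{2\deg P_0}{y_j}.
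\]
The second comes from Euler's identity at $X'$, all of whose terms are nonnegative. Therefore $y_j^2\le4P_0(N')^2\deg P_0$.

\medskip
\noindent\textit{Step 2: $Z$ is bounded.} Let $X\in\sigma^\circ$ and $\zeta\in E\cap\sigma$. The function $s\mapsto\alpha(X+s\zeta)$ is a polynomial, because $P_0(X+s\zeta)$ is constant. By \eqref{Eqn:Expand} and Lemma \ref{Lem:Metric} it is concave and nondecreasing for $s\ge0$. So it is affine. As $E\cap\sigma$ has interior in $E$, we get $\partial_\zeta^2\alpha=0$ for all $\zeta\in E$.

Differentiating \eqref{Eqn:Expand} twice in a direction $\zeta\in E$ now gives
\[
-\partial_\zeta^2\beta(X)=\lim_{t\to\infty}t^2\|\zeta\|^2_{X+tM}=\lim_{t\to\infty}\|\zeta\|^2_{M+X/t}=\sup_{X''\in\sigma^\circ}\|\zeta\|^2_{M+X''}.
\]
The last equality holds by Lemma \ref{Lem:Metric}, since $X''-X/t\in\sigma$ for large $t$. Thus $-\partial_\zeta^2\beta$ is a positive definite quadratic form $\kappa(\zeta)$ on $E$, independent of $X$. This is an identity of rational functions, so it holds wherever $P_0\neq0$. Taylor's formula gives
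\[
\beta(N)=\beta(Y+Z)=\beta(Y)+\partial_Z\beta(Y)-\tfrac12\kappa(Z).
\]
Here $Y$ is bounded and $P_0(Y)=P_0(N)>0$, so $\beta$ and its differential are bounded at $Y$. Therefore $Z$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Orbits}}

Suppose that the theorem fails. Then some $\sigma_I$ contains points $v_n$ whose orbits have sizes tending to infinity (or infinite). By a diagonal argument, we may assume that every rational linear form on $\fg$ has eventually constant sign on $v_n$. Each cone, and each rational subspace, then contains either almost all $v_n$ or only finitely many. Let $\fa$ be the smallest rational subspace containing almost all $v_n$.

Call a word \emph{good} if it is defined at almost all $v_n$. A good word determines its target $J$ and a linear map $\fa\to\sigma_{J,\bR}$. Suppose only finitely many such pairs occur, and represent them by words $g_1,\dots,g_k$. The composite of $g_j$ with a move either agrees with some $g_{j'}$ at almost all $v_n$, or is undefined at almost all $v_n$. So for large $n$ the orbit of $v_n$ is $\{g_1v_n,\dots,g_kv_n\}$, a contradiction.

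Hence there are an index $J$ and an infinite set $G$ of linear maps $g:\fa\to\sigma_{J,\bR}$, induced by elements of $\Gamma$, such that each cone $C_g=g^{-1}\sigma_J$ contains almost all $v_n$. Consider the rational subspaces $\fa'\subset\fa$ with the following property:
\begin{quote}
after replacing $G$ by an infinite subset, all $g\in G$ agree on $\fa'$, and the cone $\fa'\cap C_g$ spans $\fa'$.
\end{quote}
The zero subspace has this property, and $\fa$ does not. Choose such an $\fa'$ of largest dimension, and shrink $G$ accordingly. Let $M$ be a lattice point in the relative interior of $\fa'\cap C_g$, a cone which does not depend on $g$.

Almost all $v_n$ have nonzero image in $\fa/\fa'$. Rescale these images to unit length, and let $N\in\fa\setminus\fa'$ represent an accumulation point. The cone $C_g+\fa'=C_g+\bR M$ is closed, so it contains $N$ for every $g\in G$. For all large $t$, the point $g(N+tM)$ therefore lies in the relative interior of one face $\sigma$ of $\sigma_J$. After shrinking $G$, this face is the same for all $g$. It contains $gM$, and hence all of $g(\fa'\cap C_g)$.

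Let $\fa''$ be the smallest rational subspace containing $\fa'$ and $N$. The subspace $g^{-1}\sigma_\bR$ is rational and contains both, so $g\fa''\subset\sigma_\bR$. Moreover $\fa''\cap C_g$ spans $\fa''$, since it contains the nonempty open subset $\fa''\cap g^{-1}\sigma^\circ$.

Fix $g_0\in G$ and $t_0$ with $g_0(N+t_0M)\in\sigma^\circ$. Apply Proposition \ref{Prop:Finite} to the subspace $g_0\fa''$, the points $g_0M$ and $g_0(N+t_0M)$, and the maps $gg_0^{-1}$. It shows that the elements of $G$ have only finitely many restrictions to $\fa''$. So infinitely many of them agree on $\fa''$, and $\fa''$ has the property above. This contradicts the choice of $\fa'$. \qed

\begin{thebibliography}{BBKT24}

\bibitem[AMRT10]{AMRT10} A.~Ash, D.~Mumford, M.~Rapoport and Y.-S.~Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Art70]{Art70} M.~Artin, \emph{Algebraization of formal moduli II: Existence of modifications}, Ann. of Math. 91 (1970), 88--135.

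\bibitem[BB66]{BB66} W.~L.~Baily and A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. 84 (1966), 442--528.

\bibitem[BBKT24]{BBKT24} B.~Bakker, Y.~Brunebarbe, B.~Klingler and J.~Tsimerman, \emph{Definability of mixed period maps}, J. Eur. Math. Soc. 26 (2024), 2191--2209.

\bibitem[CK82]{CK82} E.~Cattani and A.~Kaplan, \emph{Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure}, Invent. Math. 67 (1982), 101--115.

\bibitem[CKS86]{CKS86} E.~Cattani, A.~Kaplan and W.~Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. 123 (1986), 457--535.

\bibitem[Den26]{Den26} H.~Deng, \emph{Definability of Kato--Usui spaces and extended period maps}, arXiv:2612.47803.

\bibitem[DR23]{DR23} H.~Deng and C.~Robles, \emph{Completion of two-parameter period maps by nilpotent orbits}, arXiv:2312.00542.

\bibitem[DT25]{DT25} H.~Deng and J.~Tsimerman, \emph{On the generalized toroidal completion of period mappings}, arXiv:2506.10109.

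\bibitem[GG18]{GG18} M.~Green and P.~Griffiths, \emph{Positivity of vector bundles and Hodge theory}, arXiv:1803.07405.

\bibitem[GGR25]{GGR25} M.~Green, P.~Griffiths and C.~Robles, \emph{Period maps at infinity}, arXiv:2509.08508.

\bibitem[Gow05]{Gow05} R.~A.~Goward, Jr., \emph{A simple algorithm for principalization of monomial ideals}, Trans. Amer. Math. Soc. 357 (2005), 4805--4812.

\bibitem[GR84]{GR84} H.~Grauert and R.~Remmert, \emph{Coherent analytic sheaves}, Springer, 1984.

\bibitem[Gri70a]{Gri70a} P.~Griffiths, \emph{Periods of integrals on algebraic manifolds: Summary of main results and discussion of open problems}, Bull. Amer. Math. Soc. 76 (1970), 228--296.

\bibitem[Gri70b]{Gri70b} P.~Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES 38 (1970), 125--180.

\bibitem[KNU13]{KNU13} K.~Kato, C.~Nakayama and S.~Usui, \emph{Classifying spaces of degenerating mixed Hodge structures, III: Spaces of nilpotent orbits}, J. Algebraic Geom. 22 (2013), 671--772.

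\bibitem[KU08]{KU08} K.~Kato and S.~Usui, \emph{Classifying spaces of degenerating polarized Hodge structures}, Ann. of Math. Studies 169, Princeton Univ. Press, 2008.

\bibitem[Loo14]{Loo14} E.~Looijenga, \emph{Discrete automorphism groups of convex cones of finite type}, Compos. Math. 150 (2014), 1939--1962.

\bibitem[LS26]{LS26} K.~Liu and Y.~Shen, \emph{Projective completions of period maps by nilpotent orbits}, arXiv:2612.20476.

\bibitem[Sch73]{Sch73} W.~Schmid, \emph{Variation of Hodge structure: The singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.

\bibitem[Usu06]{Usu06} S.~Usui, \emph{Images of extended period maps}, J. Algebraic Geom. 15 (2006), 603--621.

\end{thebibliography}

\end{document}
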